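\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\dt}{\,\frac{dt}{2\pi i}}
\newcommand{\ds}{\,\frac{ds}{2\pi i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pFq}[5]{{}_{#1}F_{#2}\biggl(\begin{matrix}#3\\#4\end{matrix}\,;#5\biggr)}

\title{\bf Bailey's five-series formula and Zudilin's integral identities for $\zeta(2)$ and $\zeta(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two conjectures of Zudilin, according to which two different hypergeometric constructions give the same rational approximations to $\zeta(2)$ and to $\zeta(3)$. The second conjecture needs a normalising factor $-\frac12$. Both follow from one identity between Barnes integrals with five complex parameters, whose existence Zudilin had predicted. We also extend Whipple's nearly-poised transformation to a relation among five non-terminating series, of exactly the shape that Bailey announced in 1932 without giving the formula. Finally, a periodicity argument extends Whipple's transformation to bilateral series. Each result has an analogue for Bailey's companion of Whipple's transformation.
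\end{abstract}
\noindent\textbf{Keywords:} Barnes integrals, nearly-poised series, Whipple's transformation, bilateral series, rational approximations to zeta values

\section{Introduction and preliminaries}

A linear form in zeta values often has more than one hypergeometric representation, and each representation reveals different prime factors of its coefficients. This is the principle behind the permutation group method of Rhin and Viola \cite{RV} and the work of Krattenthaler and Rivoal \cite{KR} on denominators. The equality of the leading coefficients is usually a classical transformation of terminating series. The equality of the linear forms themselves is a stronger statement, and calls for a non-terminating version.

The transformation that concerns us is due to Whipple \cite{Whipple}, \cite[\S4.5]{BaileyBook}. For an integer $m\ge0$ it reads
\begin{multline}\label{eq:whipple}
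\pFq43{a,\ e,\ f,\ -m}{1+a-e,\ 1+a-f,\ g}{1}\\
=\frac{(g-a)_m}{(g)_m}\,
\pFq54{\frac a2,\ \frac{a+1}2,\ 1+a-e-f,\ 1+a-g,\ -m}{1+a-e,\ 1+a-f,\ \frac{1+a-g-m}2,\ \frac{2+a-g-m}2}{1}.
\end{multline}
The series on the right is \emph{Saalsch\"utzian}: the sum of its lower parameters exceeds that of its upper parameters by one. The series on the left is \emph{nearly-poised}. This means that, counting the $1$ of $n!=(1)_n$ as a lower parameter, the upper and lower parameters form pairs of which all but one have the same sum. Such a series is of the \emph{first kind} if the exceptional pair contains this $1$, and of the \emph{second kind} otherwise.

In 1932 Bailey \cite{Bailey32} used Barnes integrals to remove the termination condition from several classical transformations. At the end of that paper he reported that \eqref{eq:whipple} and ``its successor'' were more troublesome:
\begin{quote}
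``The formulae obtained involve five series instead of three or four as previously obtained. In each case two of the series are nearly-poised and of the second kind, one is nearly-poised and of the first kind, and the other two are Saalsch\"utzian in type.''
\end{quote}
He omitted the formulas for lack of space, and they do not appear in his tract \cite{BaileyBook} either.

The question returned in Zudilin's proof \cite{Tales} that the irrationality exponent of $\zeta(2)$ is at most $5.095412$. That proof compares two constructions, based on the functions
\begin{align}
N(t)&=\frac{\G(a+t)\,\G(b+t)\,\G(e+t)\,\G(f+t)}{\G(1+t)\,\G(1+a-e+t)\,\G(1+a-f+t)\,\G(g+t)},\label{eq:N}\\
M(t)&=\frac{\G(a-b+g+2t)\,\G(a+t)\,\G(e+t)\,\G(f+t)}{\G(1+a+2t)\,\G(1+a-b+t)\,\G(e+f+t)\,\G(g+t)},\label{eq:M}
\end{align}
which are rational in $t$ when $a,b,e,f,g$ are integers. Put
\begin{equation}\label{eq:C}
C=(-1)^{a+b+e+f}\,\frac{\G(e)\,\G(f)\,\G(e+f-a)}{\G(g-b)}.
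\end{equation}
Zudilin \cite[\S5]{Tales} conjectured that, for sufficiently generic integer parameters,
\begin{equation}\label{eq:Z2}
\int N(t)\Bigl(\frac{\pi}{\sin\pi t}\Bigr)^2\dt=C\int M(t)\,\frac{\pi}{\sin2\pi t}\dt ,
\end{equation}
where the integrals are taken along suitable vertical lines. Both sides are linear forms in $1$ and $\zeta(2)$, and \eqref{eq:whipple} says that the coefficients of $\zeta(2)$ agree. He also conjectured a ``satellite'' identity for linear forms in $1$ and $\zeta(3)$ (see \cite{DZ}), in which the two kernels are replaced by $\pi^3\cos\pi t/\sin^3\pi t$ and $(\pi/\sin\pi t)^2$. He proved \eqref{eq:Z2} for
\begin{equation}\label{eq:ray}
(a,b,e,f,g)=(8n+1,\ 5n+1,\ 6n+1,\ 7n+1,\ 14n+2),\qquad n\ge0,
\end{equation}
by showing with a computer that both sides satisfy one recurrence of order $3$, with coefficients of degree $64$. He predicted that both conjectures are special cases of an identity with complex parameters, and asked whether this was the identity that Bailey had. The conjectures and the question are posed again in the survey \cite{Heritage}.

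\subsection*{Main results}

We prove both conjectures (Theorem~\ref{thm:zudilin}), for all integer parameters allowed in the first construction of \cite{Tales}. We know of no earlier proof of either in general. The correctly normalised satellite identity is
\begin{equation}\label{eq:Z3}
\int N(t)\,\frac{\pi^3\cos\pi t}{\sin^3\pi t}\dt=-\frac C2\int M(t)\Bigl(\frac{\pi}{\sin\pi t}\Bigr)^2\dt .
\end{equation}
The two conjectures arise from the difference and the sum of the two cases of the following identity, which holds for complex $a,b,e,f,g$ (Theorem~\ref{thm:barnes}(i)):
\begin{multline*}
\int\frac{\G(a+t)\G(b+t)\G(e+t)\G(f+t)\,\G(-t)\G(e-a-t)\G(f-a-t)}{\G(g+t)}\exp(\pm\pi it)\dt\\
=\frac{\G(e)\G(f)\G(e+f-a)}{\G(g-b)}\int\frac{\G(-s)\G(e-a-s)\G(f-a-s)}{\G(e+f-a-s)}\\
\times\frac{\G(a+2s)\G(b+s)\G(g-a-b-2s)}{\G(g-a-s)}\exp(\pm\pi is)\ds .
\end{multline*}

A second integral identity (Theorem~\ref{thm:barnes}(ii)) gives a five-series extension of \eqref{eq:whipple} that fits Bailey's description term by term (Corollary~\ref{cor:five}). We also express the bilateral sum $\sum_{n\in\mathbb Z}N(x+n)$, for arbitrary $x$, as a single Barnes integral with a trigonometric kernel (Theorem~\ref{thm:bilateral}). All these results have versions in which $N(t)$ is replaced by $(a+2t)N(t)$. They extend Bailey's companion of \eqref{eq:whipple}, which we take to be the ``successor'' in his announcement.

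\subsection*{Method}

Six of the Gamma factors in the first integral above form a function invariant under $t\mapsto-a-t$. Barnes's second lemma expands this function in the kernels $\G(s-t)\G(a+s+t)$, and for each kernel the integral over $t$ has a closed form. Inserting one Barnes integral into another in this way is Bailey's own technique \cite[Ch.~6]{BaileyBook}. What makes it apply to Zudilin's conjectures is the factor $\exp(\pm\pi it)$. It combines the two conjectures into one identity, and reduces the inner integral to Gauss's sum.

For the bilateral sum we use Guillera's periodicity argument \cite{Guillera}, in the form given by Shalev \cite[\S7]{Shalev}. After its poles are cleared, the sum is a trigonometric polynomial in $x$ with three coefficients, so it is determined by three lattices on which it terminates on one side. Expansions of bilateral series in unilateral ones are classical \cite[Ch.~6]{Slater}. To evaluate the unilateral sums we use the beta integral method; see \cite{KSR}, and \cite{KP} for extensions of it. Basic analogues of nearly-poised transformations, some of them non-terminating, are studied in \cite{NR,VJ,GR}. We do not use them, and we have not examined their limits as $q\to1$.

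Sections~\ref{sec:term} and~\ref{sec:theorems} fix the notation and state the main theorems. We deduce the five-series formula in Section~\ref{sec:five}, Zudilin's conjectures in Section~\ref{sec:zudilin}, and their companions in Section~\ref{sec:companion}. Section~\ref{sec:proofs} contains the proofs of the main theorems.

\section{The nearly-poised term and its lattices}\label{sec:term}

An integral sign without limits denotes a \emph{Barnes integral}, unless a line of integration is specified. Its contour runs from $-i\infty$ to $i\infty$ and is vertical outside a compact set. The poles of the numerator factors $\G(\alpha+kt)$ lie on its left, and those of the numerator factors $\G(\beta-kt)$ on its right, where $k=1,2$. Such a contour exists when these two sets of poles are disjoint, that is, when the parameters avoid a locally finite union of complex hyperplanes. We call parameters \emph{generic} if they avoid a suitable union of this kind.

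Throughout, $\kappa\in\{0,1\}$ and
\[
N_\kappa(t)=(a+2t)^\kappa N(t),\qquad \lambda=e+f-a,\qquad \delta=b+2e+2f-a-g-3 .
\]
We also put
\begin{gather*}
R=\{0,\ e-a,\ f-a\},\qquad S(t)=\G(-t)\,\G(e-a-t)\,\G(f-a-t),\\
W(t)=S(t)\,S(-a-t)=S(t)\,\G(a+t)\,\G(e+t)\,\G(f+t),\\
\Lambda(t)=\sin\pi(a+t)\,\sin\pi(b+t)\,\sin\pi(e+t)\,\sin\pi(f+t).
\end{gather*}
For generic parameters and $r\in R\cup\{1-g\}$, the factor $1/\G(1-r+t)$ of $N(t)$ makes $N_\kappa(r+n)$ vanish at all integers $n<0$. So on these four lattices the bilateral sum reduces to
\[
H_\kappa(r)=\sum_{n\ge0}N_\kappa(r+n).
\]

\begin{lemma}\label{lem:growth}
The function $\Lambda(t)N_\kappa(t)$ is entire, and as $|t|\to\infty$,
\[
\Lambda(t)N_\kappa(t)=O\bigl(|t|^{\Re\delta+\kappa}\exp(4\pi|\Im t|)\bigr).
\]
\end{lemma}

\begin{proof}
Write $N(t)=\prod_{j=1}^4\G(u_j+t)/\G(v_j+t)$, so that $\sum_j(u_j-v_j)=\delta$. Each product $\sin\pi(u_j+t)\,\G(u_j+t)$ is entire. For $\Re t\ge0$ the bound follows from Stirling's formula. For $\Re t\le0$ it follows in the same way from
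\[
\Lambda(t)N(t)=\prod_{j=1}^4\sin\pi(v_j+t)\,\frac{\G(1-v_j-t)}{\G(1-u_j-t)},
\]
which is a consequence of the reflection formula.
\end{proof}

In particular, the series $H_\kappa(r)$ converge absolutely when
\begin{equation}\label{eq:conv}
\Re\delta+\kappa<-1 .
\end{equation}

\section{Non-terminating extensions of Whipple's transformation}\label{sec:theorems}

The right-hand sides of our identities depend on $b$ and $g$ through the Gamma quotients
\begin{align}
G_\kappa(s)&=(b+g-a-1)^\kappa\,\frac{\G(a+\kappa+2s)\,\G(b+s)\,\G(g-a-b-\kappa-2s)}{\G(g-b)\,\G(g-a-s)},\label{eq:G}\\
G^*_\kappa(s)&=(1+a-b-g)^\kappa\,\frac{\G(1+b-g)\,\G(a+\kappa+2s)\,\G(b+s)\,\G(1+a-g+s)}{\G(1+\kappa+a+b-g+2s)}.\label{eq:Gstar}
\end{align}
We need one more function invariant under $t\mapsto-a-t$, namely
\[
W^*(t)=\frac{\G(a+t)\,\G(e+t)\,\G(-t)\,\G(e-a-t)}{\G(1+a-f+t)\,\G(1-f-t)}.
\]

\begin{theorem}\label{thm:barnes}
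Each of the following identities holds for all complex $a,b,e,f,g$ for which its two contours exist.
\begin{enumerate}
\item[(i)] (\emph{The exponential identity}.) For either choice of sign,
\begin{multline}\label{eq:exp}
\int(a+2t)^\kappa\,W(t)\,\frac{\G(b+t)}{\G(g+t)}\exp(\pm\pi it)\dt\\
=\G(e)\G(f)\G(\lambda)\int\frac{S(s)\,G_\kappa(s)}{\G(\lambda-s)}\exp(\pm\pi is)\ds .
\end{multline}
\item[(ii)] (\emph{The five-series identity}.)
\begin{multline}\label{eq:fiveint}
\int(a+2t)^\kappa\,W^*(t)\,\G(b+t)\,\G(1-g-t)\dt\\
=\frac{\G(e)}{\G(1-f)\G(1-\lambda)}\int\frac{\G(-s)\,\G(e-a-s)\,\G(1-\lambda+s)}{\G(1+a-f+s)}\,G^*_\kappa(s)\ds .
\end{multline}
\end{enumerate}
All four integrands decay exponentially along their contours.
\end{theorem}

The kernel of the bilateral identity is the symmetric trigonometric polynomial
\[
Q(x,s)=\sum_{r\in R}\sin\pi(a+2r)\,\sin\pi(b+r)\prod_{r'\in R\setminus\{r\}}\frac{\sin\pi(r'-x)\,\sin\pi(r'-s)}{\sin\pi(r'-r)} .
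\]

\begin{theorem}[The bilateral identity]\label{thm:bilateral}
For generic parameters satisfying \eqref{eq:conv}, and every $x\in\mathbb C$ with $\Lambda(x)\ne0$,
\begin{equation}\label{eq:bilateral}
\Lambda(x)\sum_{n\in\mathbb Z}N_\kappa(x+n)
=\int\frac{S(s)\,\G(1-\lambda+s)\,G_\kappa(s)\,Q(x,s)}{\G(1-e)\,\G(1-f)\,\G(1-\lambda)}\ds .
\end{equation}
\end{theorem}

The proofs of these two theorems are postponed to Section~\ref{sec:proofs}.

\section{Bailey's five-series formula}\label{sec:five}

The residues of \eqref{eq:fiveint} form three series on the left and two on the right. The latter are $K_\kappa(0)$ and $K_\kappa(e-a)$, where $K_\kappa(r)=\sum_{n\ge0}L_\kappa(r+n)$ and
\[
L_\kappa(s)=\frac{\G(a+\kappa+2s)\,\G(1-\lambda+s)\,\G(b+s)\,\G(1+a-g+s)}{\G(1+s)\,\G(1+a-e+s)\,\G(1+a-f+s)\,\G(1+\kappa+a+b-g+2s)} .
\]
They converge because $L_\kappa(s)=O(|s|^{-2})$ in the right half-plane, by Stirling's formula.

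\begin{corollary}\label{cor:five}
For generic parameters satisfying \eqref{eq:conv},
\begin{multline}\label{eq:five}
\frac{\sin\pi f}{\sin\pi g}\,H_\kappa(0)
-\frac{\sin\pi(e+f-a)}{\sin\pi(e+g-a)}\,H_\kappa(e-a)
+\frac{\sin\pi(e-a)\,\sin\pi(g-f)}{\sin\pi g\,\sin\pi(e+g-a)}\,H_\kappa(1-g)\\
=(1+a-b-g)^\kappa\,\frac{\G(e)\,\G(1+b-g)}{\G(1-f)\,\G(1+a-e-f)}\,\bigl(K_\kappa(0)-K_\kappa(e-a)\bigr).
\end{multline}
\end{corollary}

\begin{proof}
Let $D$ be the constant in front of the bracket on the right of \eqref{eq:five}. By the reflection formula, \eqref{eq:fiveint} can be written as
\[
\int\frac{\pi^2\sin\pi(f+t)\;N_\kappa(t)}{\sin\pi(-t)\,\sin\pi(e-a-t)\,\sin\pi(g+t)}\dt
=D\int\frac{\pi^2\,L_\kappa(s)}{\sin\pi(-s)\,\sin\pi(e-a-s)}\ds ,
\]
with the same contours. Both trigonometric factors have period $1$ and decay exponentially on vertical lines. The functions $N_\kappa$ and $L_\kappa$ tend to zero uniformly as the real part of the variable tends to $+\infty$. Hence each integral is minus the sum of its residues to the right of the contour.

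The poles of the first integrand there are simple and lie at $n$, $e-a+n$ and $1-g+n$, for $n\ge0$. They contribute
\[
\frac{\pi\sin\pi f\;H_\kappa(0)}{\sin\pi(e-a)\sin\pi g}
-\frac{\pi\sin\pi(e+f-a)\;H_\kappa(e-a)}{\sin\pi(e-a)\sin\pi(e+g-a)}
+\frac{\pi\sin\pi(g-f)\;H_\kappa(1-g)}{\sin\pi g\,\sin\pi(e+g-a)} .
\]
The poles of the second integrand, at $n$ and $e-a+n$, contribute
\[
\frac{\pi}{\sin\pi(e-a)}\bigl(K_\kappa(0)-K_\kappa(e-a)\bigr).
\]
Multiplying by $\pi^{-1}\sin\pi(e-a)$ gives \eqref{eq:five}.
\end{proof}

Table~\ref{tab:five} lists the five series for $\kappa=0$; their types are those named by Bailey. To recover \eqref{eq:whipple}, take $\Re g$ large, divide \eqref{eq:five} by $\G(b)$ and let $b\to-m$. The series $H_0(e-a)$, $H_0(1-g)$ and $K_0(e-a)$ are regular at $b=-m$ and drop out, while the other two terminate. The Gamma and sine factors then combine to
\[
\frac{\G(1-g-m)\,\G(1+a-g)}{\G(1-g)\,\G(1+a-g-m)}=\frac{(g-a)_m}{(g)_m}.
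\]
Since Bailey recorded only the shape of his formula, we cannot say whether he wrote it exactly as \eqref{eq:five}.

\begin{table}[t]
\caption{The series in \eqref{eq:five} for $\kappa=0$. Each equals its first term times a ${}_4F_3(1)$ or a ${}_5F_4(1)$ with the parameters shown. Here $h=1+a+b-g$.}\label{tab:five}
\centering\small\renewcommand{\arraystretch}{1.25}
\medskip
\begin{tabular}{@{}lll@{}}\toprule
series & upper parameters; lower parameters & type\\\midrule
$H_0(0)$ & $a,\ e,\ f,\ b$; & nearly-poised,\\
 & $1+a-e,\ 1+a-f,\ g$ & second kind\\\addlinespace
$H_0(e-a)$ & $2e-a,\ e,\ e+f-a,\ b+e-a$; & nearly-poised,\\
 & $1+e-a,\ 1+e-f,\ g+e-a$ & second kind\\\addlinespace
$H_0(1-g)$ & $1+b-g,\ 1+a-g,\ 1+e-g,\ 1+f-g$; & nearly-poised,\\
 & $2-g,\ 2+a-e-g,\ 2+a-f-g$ & first kind\\\addlinespace
$K_0(0)$ & $\frac a2,\ \frac{a+1}2,\ 1+a-e-f,\ b,\ 1+a-g$; & Saalsch\"utzian\\
 & $1+a-e,\ 1+a-f,\ \frac h2,\ \frac{h+1}2$ & \\\addlinespace
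$K_0(e-a)$ & $e-\frac a2,\ e+\frac{1-a}2,\ 1-f,\ b+e-a,\ 1+e-g$; & Saalsch\"utzian\\
 & $1+e-a,\ 1+e-f,\ \frac h2+e-a,\ \frac{h+1}2+e-a$ & \\\bottomrule
\end{tabular}
\end{table}

\section{Proof of two conjectures of Zudilin}\label{sec:zudilin}

Zudilin's first construction \cite[\S3]{Tales}, applied to \eqref{eq:N}, requires that none of $1$, $1+a-e$, $1+a-f$ exceed any of $a,b,e,f$, and that $a,b,e,f$ be smaller than $g$. These requirements imply
\begin{equation}\label{eq:adm}
\max(0,\,a-e,\,a-f)<\min(a,b,e,f),\qquad \max(a,b)<g,
\end{equation}
which is all that we need.

\begin{theorem}\label{thm:zudilin}
Let $a,b,e,f,g$ be integers satisfying \eqref{eq:adm}. Then \eqref{eq:Z2} and \eqref{eq:Z3} hold, with the left-hand integrals taken upwards along any vertical line in the strip
\begin{equation}\label{eq:stripN}
-\min(a,b,e,f)<\Re t<\min(0,\,e-a,\,f-a),
\end{equation}
and the right-hand integrals along any vertical line in the strip
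\begin{equation}\label{eq:stripM}
-\min\Bigl(a,\,e,\,f,\,\frac{a-b+g}2\Bigr)<\Re t<\min\Bigl(-\frac a2,\ b-a\Bigr).
\end{equation}
\end{theorem}

These lines are among the contours used in \cite[\S\S3 and~6]{Tales}.

\begin{proof}
The strip \eqref{eq:stripN} is nonempty by \eqref{eq:adm}. For \eqref{eq:stripM}, we must check that each of $a$, $e$, $f$ and $\frac12(a-b+g)$ exceeds both $\frac a2$ and $a-b$. The first four inequalities are $a>0$, $e>a-e$, $f>a-f$ and $g>b$. The other four are $b>0$, $b>a-e$, $b>a-f$ and $g+b>a$. All eight follow from \eqref{eq:adm}.

Apply \eqref{eq:exp} with $\kappa=0$, and substitute $s=-a-t$ on the right. Vertical lines in \eqref{eq:stripN} and \eqref{eq:stripM} are then Barnes contours for the two sides. For an integer $j$, the reflection formula gives
\begin{equation}\label{eq:refl}
\G(j-z)=-\frac{(-1)^j\,\pi}{\sin\pi z\;\G(1-j+z)} .
\end{equation}
We apply it to the three factors of $S(t)$ and obtain
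\[
W(t)\,\frac{\G(b+t)}{\G(g+t)}=-(-1)^{e+f}\,N(t)\,\frac{\pi^3}{\sin^3\pi t}.
\]
On the right we apply it to $\G(a+2s)=\G(-a-2t)$ and to $\G(b+s)=\G(b-a-t)$. Since $\exp(\pm\pi is)=(-1)^a\exp(\mp\pi it)$, we obtain
\[
\frac{S(s)\,G_0(s)}{\G(\lambda-s)}\exp(\pm\pi is)
=\frac{(-1)^{a+b}}{\G(g-b)}\,M(t)\,\frac{\pi^2\exp(\mp\pi it)}{\sin\pi t\,\sin2\pi t}.
\]
Thus \eqref{eq:exp} becomes
\begin{equation}\label{eq:both}
\int N(t)\,\frac{\pi^3\exp(\pm\pi it)}{\sin^3\pi t}\dt=-C\int M(t)\,\frac{\pi^2\exp(\mp\pi it)}{\sin\pi t\,\sin2\pi t}\dt .
\end{equation}
The two kernels split as
\begin{align*}
\frac{\pi^3\exp(\pm\pi it)}{\sin^3\pi t}&=\frac{\pi^3\cos\pi t}{\sin^3\pi t}\pm\pi i\Bigl(\frac{\pi}{\sin\pi t}\Bigr)^2,\\
-\frac{\pi^2\exp(\mp\pi it)}{\sin\pi t\,\sin2\pi t}&=-\frac12\Bigl(\frac{\pi}{\sin\pi t}\Bigr)^2\pm\pi i\,\frac{\pi}{\sin2\pi t}.
\end{align*}
The difference of the two cases of \eqref{eq:both} gives \eqref{eq:Z2}, and their sum gives \eqref{eq:Z3}.
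\end{proof}

For example, $(a,b,e,f,g)=(2,2,2,2,4)$ gives $C=1$ and
\[
N(t)=\frac{(t+1)^3}{(t+2)(t+3)},\qquad M(t)=\frac{(t+1)(2t+3)}{(t+2)^2(t+3)^2}.
\]
Both sides of \eqref{eq:Z2} equal $7\zeta(2)-\frac{23}2$, and both sides of \eqref{eq:Z3} equal $\frac{17}2-7\zeta(3)$. In particular the factor $-\frac12$, which is not mentioned in \cite{Tales}, cannot be omitted.

Since $\zeta(2)$ is irrational, \eqref{eq:Z2} shows that the two constructions give the same pair of rational coefficients. The divisibility properties proved for either construction in \cite{Tales} therefore apply to the other, wherever both are defined. The special case \eqref{eq:ray} is \cite[Proposition~2]{Tales}, which now has a proof without recurrences.

\section{Analogous identities for Bailey's companion transformation}\label{sec:companion}

For $\kappa=1$, the limit $b\to-m$ of \eqref{eq:five}, with $m\ge1$, is Bailey's companion of \eqref{eq:whipple} \cite[\S4.5]{BaileyBook}:
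\begin{multline*}
\pFq54{a,\ 1+\frac a2,\ e,\ f,\ -m}{\frac a2,\ 1+a-e,\ 1+a-f,\ g}{1}
=\frac{(g-a-m-1)\,(g-a)_{m-1}}{(g)_m}\\
\times\pFq54{\frac{a+1}2,\ 1+\frac a2,\ 1+a-e-f,\ 1+a-g,\ -m}{1+a-e,\ 1+a-f,\ \frac{2+a-g-m}2,\ \frac{3+a-g-m}2}{1}.
\end{multline*}
So Corollary~\ref{cor:five} also supplies a five-series extension of this formula. At integer parameters we get a second family of coincidences between linear forms. Put
\[
M_1(t)=\frac{a+2t}{a-b+g-1+2t}\,M(t),\qquad C_1=(1+a-b-g)\,C .
\]

\begin{corollary}\label{cor:companion}
Theorem~\ref{thm:zudilin} remains true with $N$, $M$, $C$ replaced by $N_1$, $M_1$, $C_1$, and with \eqref{eq:stripM} replaced by
\[
-\min\Bigl(a,\,e,\,f,\,\frac{a-b+g-1}2\Bigr)<\Re t<\min\Bigl(\frac{1-a}2,\ b-a\Bigr).
\]
\end{corollary}

\begin{proof}
The only new inequality needed for this strip to be nonempty is $g+b>a+1$, and it follows from \eqref{eq:adm}. By \eqref{eq:G}, for $s=-a-t$,
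\[
\frac{G_1(s)}{G_0(s)}=\frac{(b+g-a-1)(a+2s)}{g-a-b-1-2s}=(1+a-b-g)\,\frac{a+2t}{a-b+g-1+2t}.
\]
Hence \eqref{eq:exp} with $\kappa=1$ gives \eqref{eq:both} for $N_1$, $M_1$ and $C_1$, and we conclude as before.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Both parts of Theorem~\ref{thm:barnes} come from evaluating a double integral in two orders. For Theorem~\ref{thm:bilateral} we first treat the lattice $\mathbb Z$, then pass to two more lattices by a symmetry, and finally to all lattices by periodicity.

By Stirling's formula, each integrand in \eqref{eq:exp}, \eqref{eq:fiveint} and \eqref{eq:bilateral} is $O(|y|^{c}\exp(-2\pi|y|))$ for some $c$, locally uniformly in the parameters, where $y$ is the imaginary part of the variable. So the integrals are holomorphic in the parameters wherever their contours exist. A convex open set stays connected when a locally finite union of complex hyperplanes is removed. It is therefore enough to prove Theorem~\ref{thm:barnes}, and Lemma~\ref{lem:unilateral} below, on a nonempty open set of parameters. Two known results are needed.

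\begin{proposition}\label{prop:classical}
Whenever the contours exist, the following evaluations hold.
\begin{enumerate}
\item[(i)] (\emph{Barnes's first lemma}.)
\[
\int\G(\alpha_1+t)\G(\alpha_2+t)\G(\beta_1-t)\G(\beta_2-t)\dt=\frac{\prod_{j,k}\G(\alpha_j+\beta_k)}{\G(\alpha_1+\alpha_2+\beta_1+\beta_2)} .
\]
\item[(ii)] (\emph{Barnes's second lemma}.) With $\sigma=\alpha_1+\alpha_2+\alpha_3+\beta_1+\beta_2$,
\[
\int\frac{\G(\alpha_1+t)\G(\alpha_2+t)\G(\alpha_3+t)\G(\beta_1-t)\G(\beta_2-t)}{\G(\sigma+t)}\dt=\frac{\prod_{j,k}\G(\alpha_j+\beta_k)}{\prod_j\G(\sigma-\alpha_j)} .
\]
\item[(iii)] (\emph{Gauss's sum}.) If $\rho=\gamma-\alpha_1-\alpha_2-\beta$ has positive real part, then
\begin{multline*}
\int\frac{\G(\alpha_1+t)\G(\alpha_2+t)\G(\beta-t)}{\G(\gamma+t)}\exp(\pm\pi it)\dt\\
=\exp(\pm\pi i\beta)\,\frac{\G(\alpha_1+\beta)\G(\alpha_2+\beta)\G(\rho)}{\G(\gamma-\alpha_1)\G(\gamma-\alpha_2)} .
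\end{multline*}
\end{enumerate}
\end{proposition}

\begin{proof}
For (i) and (ii) see \cite[\S\S1.7 and~6.2]{BaileyBook}. In (iii), reflecting $\G(\beta-t)$ shows that the integrand is $O(|t|^{-1-\Re\rho})$ on and to the right of the contour, at a fixed distance from the poles. Closing the contour on the right gives
\[
\exp(\pm\pi i\beta)\sum_{n\ge0}\frac{\G(\alpha_1+\beta+n)\,\G(\alpha_2+\beta+n)}{n!\,\G(\gamma+\beta+n)},
\]
and Gauss's evaluation of ${}_2F_1(1)$ completes the proof.
\end{proof}

The next statement is a special case of \cite[Proposition~7.1]{Shalev}.

\begin{proposition}\label{prop:periodic}
Let $B$ be an entire function of period $1$ such that $B(x)=o(\exp(4\pi|\Im x|))$ as $|\Im x|\to\infty$, uniformly in $\Re x$. If $B$ has three zeros that are pairwise incongruent modulo $1$, then $B$ vanishes identically.
\end{proposition}

\begin{proof}
As a function of $w=\exp(2\pi ix)$, $B$ is holomorphic for $w\ne0$. It is $o(|w|^{2})$ at infinity and $o(|w|^{-2})$ at the origin. Thus $wB$ is a polynomial of degree at most two, and it has three roots.
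\end{proof}

\subsection*{The exponential and five-series identities}

Put $k(s,t)=\G(s-t)\,\G(a+s+t)$. We integrate along $\Re s=-\frac14$ and $\Re t=-\frac12$, and assume that $\Re a>1$, $\Re b>1$ and $\Re(e-a)>0$. In addition we assume
\begin{align}
\Re(f-a)>0,\quad \Re(g-a-b)&>2 &&\text{for the exponential identity,}\label{eq:dom1}\\
\Re\lambda<\tfrac12,\quad \Re g&<1 &&\text{for the five-series identity.}\label{eq:dom2}
\end{align}
In each case the parameters range over a nonempty open set, and the two lines are Barnes contours for all the integrals that occur.

\begin{lemma}\label{lem:inner}
Under \eqref{eq:dom1},
\begin{gather}
W(t)=\G(e)\G(f)\G(\lambda)\int\frac{S(s)}{\G(\lambda-s)}\,k(s,t)\ds,\label{eq:W}\\
\int(a+2t)^\kappa\,k(s,t)\,\frac{\G(b+t)}{\G(g+t)}\exp(\pm\pi it)\dt=G_\kappa(s)\exp(\pm\pi is).\label{eq:innerG}
\end{gather}
Under \eqref{eq:dom2},
\begin{gather}
W^*(t)=\frac{\G(e)}{\G(1-f)\G(1-\lambda)}\int\frac{\G(-s)\G(e-a-s)\G(1-\lambda+s)}{\G(1+a-f+s)}\,k(s,t)\ds,\label{eq:Wstar}\\
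\int(a+2t)^\kappa\,k(s,t)\,\G(b+t)\,\G(1-g-t)\dt=G^*_\kappa(s).\label{eq:innerGstar}
\end{gather}
\end{lemma}

\begin{proof}
After the substitution $s\mapsto-s$, \eqref{eq:W} is Barnes's second lemma with $\alpha=(0,e-a,f-a)$, $\beta=(-t,a+t)$ and $\sigma=\lambda$. Formula \eqref{eq:Wstar} is the same lemma with $\alpha=(1-\lambda,-t,a+t)$, $\beta=(0,e-a)$ and $\sigma=1+a-f$.

For $\kappa=0$, formula \eqref{eq:innerG} is Proposition~\ref{prop:classical}(iii) with $\alpha=(a+s,b)$, $\beta=s$ and $\gamma=g$. Formula \eqref{eq:innerGstar} is Barnes's first lemma with $\alpha=(a+s,b)$ and $\beta=(s,1-g)$.

For $\kappa=1$ we write $a+2t=(a+s+t)-(s-t)$, so that
\[
(a+2t)\,k(s,t)=\G(s-t)\,\G(1+a+s+t)-\G(1+s-t)\,\G(a+s+t),
\]
and apply the same evaluations to each term. The integral in \eqref{eq:innerG} becomes
\[
\exp(\pm\pi is)\,\frac{\G(1+a+2s)\G(b+s)\G(g-a-b-1-2s)}{\G(g-b)\G(g-a-s)}\,\bigl[(g-a-1-s)+(b+s)\bigr],
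\]
and the integral in \eqref{eq:innerGstar} becomes
\[
\frac{\G(1+b-g)\G(1+a+2s)\G(b+s)\G(1+a-g+s)}{\G(2+a+b-g+2s)}\,\bigl[(1+a-g+s)-(b+s)\bigr].
\]
These are $G_1(s)\exp(\pm\pi is)$ and $G_1^*(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barnes}]
Insert \eqref{eq:W} into the left-hand side of \eqref{eq:exp}, and \eqref{eq:Wstar} into that of \eqref{eq:fiveint}. If the order of integration can be reversed, then \eqref{eq:innerG} and \eqref{eq:innerGstar} give the right-hand sides.

To justify the reversal, write $s=-\frac14+iu$ and $t=-\frac12+iv$. Below, $c$ denotes constants that depend only on the parameters. Stirling's formula gives
\[
|k(s,t)|\ll(1+|u-v|)^{-1/4}\,(1+|u+v|)^{\Re a-5/4}\exp\bigl(-\pi\max(|u|,|v|)\bigr).
\]
Since $(1+|u\pm v|)^p\le(1+|u|)^{|p|}(1+|v|)^p$ for every real $p$, it follows that
\[
|k(s,t)|\ll(1+|u|)^{c}\,(1+|v|)^{\Re a-3/2}\exp(-\pi|v|).
\]
The other factors in the integrands of \eqref{eq:W} and \eqref{eq:Wstar} are $O((1+|u|)^c\exp(-\pi|u|))$. The factors that depend on $t$ alone are $O((1+|v|)^{\kappa+\Re(b-g)}\exp(\pi|v|))$ in case (i), and they decay exponentially in case (ii). By \eqref{eq:dom1}, $\kappa-\frac32+\Re(a+b-g)<-1$ in case (i). So both double integrals converge absolutely, and Fubini's theorem applies.
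\end{proof}

\subsection*{The bilateral identity}

We begin with the lattice $\mathbb Z$. Put
\[
\Psi(s)=\frac{\G(e)\,\G(f)}{\G(1-\lambda)}\cdot\frac{\G(-s)\,\G(1-\lambda+s)}{\G(1+a-e+s)\,\G(1+a-f+s)} .
\]

\begin{lemma}\label{lem:unilateral}
For generic parameters satisfying \eqref{eq:conv},
\[
H_\kappa(0)=\int\Psi(s)\,G_\kappa(s)\ds .
\]
\end{lemma}

\begin{proof}
We may assume that $\Re a>1$, $\Re b>1$, $\Re\lambda<\frac12$ and $\Re(g-a-b)>2$, and integrate along $\Re s=-\frac14$. Whipple's quadratic transformation \cite[(3.1.15)]{AAR} states that, for small $z$,
\[
\pFq32{a,\ e,\ f}{1+a-e,\ 1+a-f}{z}=(1-z)^{-a}\,\pFq32{\frac a2,\ \frac{a+1}2,\ 1-\lambda}{1+a-e,\ 1+a-f}{\frac{-4z}{(1-z)^2}}.
\]
Let $c_n=N(n)\,\G(g+n)/\G(b+n)$. Then, for $0<z<1$,
\begin{equation}\label{eq:gen}
\sum_{n\ge0}(a+2n)^\kappa c_nz^n=\int\Psi(s)\,\G(a+\kappa+2s)\,\frac{z^s(1+z)^\kappa}{(1-z)^{a+\kappa+2s}}\ds .
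\end{equation}
Indeed, for $\kappa=0$ and small $z$, summing the residues at $s=0,1,2,\dots$ turns \eqref{eq:gen} into the quadratic transformation. Both sides are real-analytic on $(0,1)$, since $\Psi(s)\G(a+2s)$ decays exponentially, so they agree on the whole interval. The case $\kappa=1$ follows by applying $a+2z\frac{d}{dz}$.

Multiply \eqref{eq:gen} by $z^{b-1}(1-z)^{g-b-1}/\G(g-b)$ and integrate over $(0,1)$. On the left we may integrate termwise by \eqref{eq:conv}, and the result is $H_\kappa(0)$. On the right the double integral converges absolutely, because $|z^s(1-z)^{-2s}|$ does not depend on $\Im s$. Euler's beta integral gives
\[
\int_0^1z^{b+s-1}(1+z)^\kappa(1-z)^{g-a-b-\kappa-2s-1}\,dz
=(b+g-a-1)^\kappa\,\frac{\G(b+s)\,\G(g-a-b-\kappa-2s)}{\G(g-a-s)},
\]
and the lemma follows from \eqref{eq:G}.
\end{proof}

Now fix generic parameters satisfying \eqref{eq:conv}, and let $B(x)$ be the left-hand side of \eqref{eq:bilateral} minus the right-hand side.

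\begin{lemma}\label{lem:B}
The function $B$ satisfies the hypotheses of Proposition~\ref{prop:periodic}:
\begin{enumerate}
\item[(i)] $B$ extends to an entire function of period $1$;
\item[(ii)] $B(x)=o(\exp(4\pi|\Im x|))$ as $|\Im x|\to\infty$, uniformly in $\Re x$;
\item[(iii)] $B$ vanishes at $0$, $e-a$ and $f-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\Lambda$ has period $1$, the left-hand side of \eqref{eq:bilateral} is $\sum_{n\in\mathbb Z}\Lambda(x+n)N_\kappa(x+n)$. By Lemma~\ref{lem:growth} and \eqref{eq:conv}, this is a locally uniformly convergent series of entire functions, and it has period $1$. The right-hand side is a linear combination of $1$ and $\exp(\pm2\pi ix)$, because $Q(x,s)$ is.

(ii) The right-hand side is $O(\exp(2\pi|\Im x|))$. By Lemma~\ref{lem:growth}, the left-hand side is at most a constant times
\[
\exp(4\pi|\Im x|)\sum_{n\in\mathbb Z}|x+n|^{\Re\delta+\kappa}\ll|\Im x|^{\Re\delta+\kappa+1}\exp(4\pi|\Im x|),
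\]
and the power of $|\Im x|$ is negative by \eqref{eq:conv}.

(iii) At $x=0$ the bilateral sum is $H_\kappa(0)$, and
\[
Q(0,s)=\sin\pi a\,\sin\pi b\,\sin\pi(e-a-s)\,\sin\pi(f-a-s).
\]
Reflecting $\G(e-a-s)$, $\G(f-a-s)$, $\G(1-e)$ and $\G(1-f)$, we find
\[
\frac{S(s)\,\G(1-\lambda+s)\,Q(0,s)}{\G(1-e)\,\G(1-f)\,\G(1-\lambda)}=\Lambda(0)\,\Psi(s).
\]
So $B(0)=0$ by Lemma~\ref{lem:unilateral}.

Next let $r=e-a$, and mark with a tilde the objects attached to the parameters
\[
(\tilde a,\tilde b,\tilde e,\tilde f,\tilde g)=(a+2r,\ b+r,\ e,\ f+r,\ g+r).
\]
Then $\tilde\delta=\delta$, $\tilde R=R-r$ and $(\tilde e,\tilde f,\tilde\lambda)=(e,\lambda,f)$. The definitions give
\begin{gather*}
\tilde N_\kappa(t)=N_\kappa(t+r),\qquad \tilde\Lambda(t)=\Lambda(t+r),\qquad \tilde Q(x,s)=Q(x+r,s+r),\\
\tilde S(s)=S(s+r),\qquad \tilde G_\kappa(s)=G_\kappa(s+r),\qquad 1-\tilde\lambda=1-\lambda+r .
\end{gather*}
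Translating the variable of integration by $r$, we obtain $\tilde B(x)=B(x+r)$. Hence $B(e-a)=\tilde B(0)=0$. Finally $B(f-a)=0$, since \eqref{eq:bilateral} is symmetric in $e$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bilateral}]
For generic parameters the three zeros in Lemma~\ref{lem:B} are pairwise incongruent modulo $1$. So $B=0$ by Proposition~\ref{prop:periodic}.
\end{proof}

\end{document}
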